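\documentclass[10pt,a4paper,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Piecewise-regular maps with two strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

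\begin{document}
\maketitle

\begin{abstract}
Kucharz proved that continuous maps from a compact subset $X$ of a real
algebraic variety $V$ into a Grassmannian or a sphere are limits of
piecewise-regular maps. We show that two strata suffice, namely a Zariski
closed set $Z$ and its complement. This number is optimal. The result holds for
every target, singular or not, that admits piecewise-regular approximation at
all. The approximating maps can be taken of class $\C^k$, and $X$ may also be
any closed semialgebraic set. If $X$ is closed semialgebraic, or compact and
locally contractible, then one set $Z$ serves all maps into all nonsingular
retract rational varieties. For malleable targets, the approximating maps can be
glued from $c$ regular maps defined on all of $V$, where $c$ is the
Lusternik--Schnirelmann category of the given map. For $V=\R^m$ this number is
optimal as well.
\end{abstract}

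\section{Introduction}\label{sec-1}

Real algebraic varieties and regular maps are understood as in \cite{BCR}. All
varieties are affine, and we regard them as algebraic subsets of Euclidean
spaces. The components of a nonsingular variety may have different dimensions.
Topological terms refer to the Euclidean topology unless the Zariski topology is
named.

Let $V\subseteq\R^m$ and $W\subseteq\R^q$ be real algebraic varieties, and let
$X\subseteq V$. We use the terminology of Kucharz \cite{K}. A map $X\to W$ is
\emph{regular} if its components are quotients of polynomials whose denominators
have no zeros on $X$. A \emph{stratification} $\SC$ of $V$ is a finite partition
into Zariski locally closed sets. A continuous map $X\to W$ is \emph{piecewise
$\SC$-regular} if it is regular on every connected component of $X\cap S$ for
all $S\in\SC$. It is \emph{piecewise-regular} if this holds for some $\SC$.

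The main results of \cite{K}, Theorems~1.3 and~1.5, state that for compact $X$
the piecewise-regular maps into a Grassmannian or a sphere are dense among the
continuous ones. Bilski \cite{Bi} obtained approximating maps of class $\C^k$
for spheres. Bilski and Kucharz did so for uniformly rational targets
\cite{BK1}, and then for uniformly retract rational targets \cite{BK2}. By a
theorem of Banecki \cite{Ba2}, the last class contains all nonsingular retract
rational varieties. If $X$ is also locally contractible, the stratification can
be chosen independently of the map, cf.\ \cite[Theorem~1.4]{K} and
\cite[Corollary~1.5]{BK2}.

In all these approximation theorems $X$ is compact. The stratifications in
\cite{K,BK2} come from the skeleta of a complex, so the number of strata grows
with the dimension. The only bound independent of the dimension that we know of
is given in \cite[Theorem~1.6, Remark~7.2]{K}: three strata suffice to represent
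a \emph{homotopy class} of maps from a compact nonsingular variety into a
sphere. We prove that two strata suffice for \emph{approximation}, in the
following strong sense.

\begin{definition}\label{def-Z}
Let $Z\subseteq V$ be Zariski closed. A continuous map $g\colon X\to W$ is
\emph{piecewise $Z$-regular} if it is regular on the whole of $X\cap Z$, and
regular on the closure in $X$ of each connected component of $X\setminus Z$.
\end{definition}

Such a map is piecewise $\{Z,V\setminus Z\}$-regular.

We call $X$ \emph{admissible} if it is compact, or closed and semialgebraic. In
particular, $X=V$ is always admissible. A map $f\colon X\to W$ is \emph{of class
$\C^l$} if it has a $\C^l$ extension, with values in $\R^q$, to a neighborhood
of $X$ in $\R^m$. By \emph{$\C^l$ approximation} we mean that the partial
derivatives of order at most $l$ of suitable extensions are approximated
uniformly on compact subsets of $X$. For $l=0$ we simply speak of approximation.

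\begin{theorem}\label{th-A}
For an arbitrary real algebraic variety $W$, the following conditions are
equivalent:
\begin{enumerate}
\item[\rm(a)] Continuous maps into $W$ from compact polyhedra in Euclidean
spaces can be approximated by piecewise-regular maps.
\item[\rm(b)] Let $X$ be an admissible subset of a real algebraic variety $V$,
and let $k\ge0$ be an integer. Then every continuous map $f\colon X\to W$ can be
approximated by maps of class $\C^k$ homotopic to $f$, each of which is
piecewise $Z$-regular for some Zariski closed set $Z\subseteq V$.
\end{enumerate}
\end{theorem}

For the targets considered in \cite{K,Bi,BK1,BK2}, the set $Z$ can be fixed in
advance. Recall that an irreducible variety is \emph{retract rational} if the
identity map of some nonempty Zariski open subset factors, by regular maps,
through a Zariski open subset of some $\R^n$. Every rational variety has this
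property.

\begin{theorem}\label{th-B}
Let $X$ be a subset of a real algebraic variety $V$ that is either closed and
semialgebraic, or compact and locally contractible. Then there is a Zariski
closed set $Z\subseteq V$ with the following property. For every nonsingular
variety $W$ with retract rational irreducible components, and all integers
$0\le l\le k$, each $\C^l$ map $f\colon X\to W$ can be $\C^l$ approximated by
piecewise $Z$-regular maps of class $\C^k$ homotopic to $f$.
\end{theorem}

Our third result counts the regular maps that are needed. We say that a
continuous map $g\colon X\to W$ is \emph{glued from $c$ regular maps} if there
are regular maps $g_1,\dots,g_c\colon V\to W$ with
$g(x)\in\{g_1(x),\dots,g_c(x)\}$ for all $x\in X$. Let $\cat(f)$ be the least
number of open subsets of $X$ that cover $X$ and on each of which $f$ is null
homotopic.

Following Bochnak and Kucharz \cite{BoK}, we call a nonsingular variety $W$
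\emph{malleable} if it has a \emph{dominating spray}. This is a regular map
$s\colon W\times\R^n\to W$ such that, for all $w\in W$, we have $s(w,0)=w$ and
$s(w,\cdot)$ is a submersion at $0$. The targets in Theorem~\ref{th-B} are
malleable \cite{Ba1,Ba2}. So are all homogeneous spaces of linear real algebraic
groups \cite{BoK}.

\begin{theorem}\label{th-C}
Let $X$ be an admissible subset of a real algebraic variety $V$, let $W$ be a
malleable variety, and let $f\colon X\to W$ be a $\C^l$ map. For each integer
$k\ge l$ there is a Zariski closed set $Z\subseteq V$ such that $f$ can be
$\C^l$ approximated by piecewise $Z$-regular maps of class $\C^k$ that are
homotopic to $f$ and glued from $\cat(f)$ regular maps.

If $V=\R^m$, then no map homotopic to $f$ is glued from fewer than $\cat(f)$
regular maps.
\end{theorem}

Thus two regular maps $V\to\SB^n$ are enough for any map into a sphere. If $X$
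is semialgebraic and $W$ is connected, then $\dim X+1$ regular maps are enough.

The value $k=\infty$ is excluded by \cite[Example~1.7]{K}. The next examples
show that the theorems are sharp in several other respects.

\begin{example}\label{ex-1}
\emph{One stratum is not enough, and $Z$ cannot be required to be nonsingular.}
Let $w$ be the generator of $H^1(\PB^2(\R);\mathbb Z/2)$. Since polynomial rings
are factorial, a regular map from an open subset of $\R^m$ into $\PB^2(\R)$
lifts to $\R^3\setminus\{0\}$. Hence it pulls $w$ back to $0$.

Let $X\subseteq V=\R^m$ be a compact tubular neighborhood of an embedded copy of
$\PB^2(\R)$, with interior $U$ and retraction $f\colon X\to\PB^2(\R)$. The class
$u=f^*w|_U$ satisfies $u^2\neq0$. Suppose that $f$ is homotopic to a piecewise
$Z$-regular map, where $Z$ is nonsingular or empty. Then $Z\ne\R^m$, and $u$
vanishes on $U\setminus Z$. By general position, $u$ vanishes on
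$U\setminus Z_1$, where $Z_1$ is the part of $Z$ of codimension one. The closed
hypersurface $Z_1\subseteq\R^m$ is two-sided, so a tubular neighborhood of
$U\cap Z_1$ in $U$ can be pushed off $Z_1$. Thus $U$ is the union of two open
sets on which $u$ vanishes. This gives $u^2=0$, a contradiction.
\end{example}

\begin{example}\label{ex-2}
\emph{In Theorem~\ref{th-A}, the set $Z$ must be allowed to depend on $f$.} The
variety $W=\{xy=0\}\subseteq\R^2$ satisfies (a), as one sees by composing
polynomial approximations with a piecewise linear retraction $\R^2\to W$. A
given stratification $\SC$ of $\R$ cuts $[0,1]$ into finitely many intervals and
points, and a piecewise $\SC$-regular map sends each of them into one axis. So
such maps cannot approximate a path that alternates sufficiently often between
$(1,0)$ and $(0,1)$.
\end{example}

\begin{example}\label{ex-3}
\emph{Theorem~\ref{th-B} fails for arbitrary compact sets, whatever the number
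of strata.} Let $X\subseteq\R^2$ consist of the origin and a sequence of
disjoint closed annuli that converge to it inside
$\{x>0,\ 0<y<e^{-1/x}\}$. A nonzero polynomial has no zeros in this region near
the origin. Hence, for any stratification $\SC$ of $\R^2$, one of the annuli
lies in the dense stratum. Choose a map $X\to\PB^2(\R)$ that pulls $w$ back to a
nonzero class on this annulus and is constant elsewhere. As in
Example~\ref{ex-1}, it is not homotopic to a piecewise $\SC$-regular map.
\end{example}

Example~\ref{ex-2} has a singular target. We do not know the answer in the
nonsingular case.

\begin{problem}
Let $W$ be a nonsingular variety satisfying condition (a) of
Theorem~\ref{th-A}, and let $X$ be as in Theorem~\ref{th-B}. Is there one set
$Z$ that serves all continuous maps $X\to W$?
\end{problem}

Sections~\ref{sec-2} and~\ref{sec-3} contain the algebraic and the topological
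preparations. Section~\ref{sec-4} contains the main construction and the proof
of Theorem~\ref{th-A}. There we cut $X$ into small regions by hypersurfaces, and
we construct the hypersurfaces together with a regular map on their union.
Theorems~\ref{th-C} and~\ref{th-B} are proved in Sections~\ref{sec-5}
and~\ref{sec-6}.

\begin{notation}
We assume that $m\ge1$, and write $\RC$ for the ring of regular functions on
$\R^m$. The zero sets in $\R^m$ of a function $h\in\RC$ and of an ideal
$I\subseteq\RC$ are $Z(h)$ and $Z(I)$. The Zariski closure of a set $E$ is
$\hat E$.
\end{notation}

\section{Regular maps modulo an ideal}\label{sec-2}

We use two elementary facts throughout.
\begin{enumerate}
\item[(F1)] A continuous semialgebraic function on a closed semialgebraic subset
of $\R^m$ is bounded above by a polynomial that is positive on $\R^m$, cf.\
\cite[Proposition~2.6.2]{BCR}.
\item[(F2)] An ideal $I\subseteq\RC$ contains a function $D\ge0$ with
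$Z(D)=Z(I)$, namely the sum of the squares of finitely many generators. If
$h\in\RC$ has no zeros on $Z(I)$, then $h^2+D$ is a unit, so $h$ is invertible
modulo $I$.
\end{enumerate}

\begin{definition}
Let $Y\subseteq\R^q$ be Zariski locally closed and let $I\subseteq\RC$ be an
ideal. An \emph{$I$-point of $Y$} is the class modulo $I$ of a regular map
$G\colon\R^m\to\R^q$ such that $G(Z(I))\subseteq Y$ and $h\circ G\in I$ for
every polynomial $h$ vanishing on $Y$. Its \emph{values} are the elements of
$G(Z(I))$.
\end{definition}

By (F2), an $I$-point amounts to an $\R$-algebra homomorphism from the ring of
regular functions on $Y$ to $\RC/I$. Thus a regular map $\pi\colon Y\to Y'$
takes an $I$-point $G$ to an $I$-point $\pi(G)$, compatibly with composition. An
$I$-point determines an $I'$-point for each ideal $I'\supseteq I$.

If the values of $G$ lie in a Zariski open set $Y_0\subseteq Y$, then $G$ is an
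$I$-point of $Y_0$. Indeed, let $b$ be a polynomial whose zero set in $Y$ is
$Y\setminus Y_0$. If $h$ vanishes on $Y_0$, then $bh$ vanishes on $Y$, and
$b\circ G$ is invertible modulo $I$.

\begin{lemma}\label{lem-glue}
If an $I$-point and an $I'$-point of $Y$ agree modulo $I+I'$, then both are
induced by one $(I\cap I')$-point of $Y$.
\end{lemma}

\begin{proof}
Take representatives $G$, $G'$ and write $G-G'=A+A'$, where the components of
$A$ are in $I$ and those of $A'$ are in $I'$. Then $G-A=G'+A'$ represents the
required point.
\end{proof}

The next lemma is a variant of \cite[Lemma~4.1]{Ba1}.

\begin{lemma}\label{lem-ball}
An $I$-point of $\R^d$ with values in an open ball $B$ has a representative
$\rho$ with $\rho(\R^m)\subseteq B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball. Take a representative $G$, and take $D$
as in (F2). On the closed set $\{|G|\ge1\}$ we have $D>0$. By (F1), $|G|\le MD$
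on this set for some positive polynomial $M$. Put $\rho=G/(1+MD)$.
\end{proof}

The following lemma needs no rationality assumption on $Y$. The idea is to
present $Y$ locally as a hypersurface and to pull this hypersurface back to
$\R^m$.

\begin{lemma}\label{lem-wall}
Each point $y$ of a nonsingular variety $Y$ has arbitrarily small open
neighborhoods $O$ with the following property. Let $G$ be an $I$-point of $Y$
with values in $O$, let $n\ge1$, and let $S\subseteq U\subseteq\R^m$, where $S$
is algebraic and $U$ is open and semialgebraic. Then there exist
\begin{enumerate}
\item[\rm(i)] a function $p\in\RC$, negative on $S$ and positive on
$\R^m\setminus U$, and
\item[\rm(ii)] a $(p^n)$-point of $Y$, with values in $O$, that agrees with $G$
modulo $I+(p^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the local structure of \'etale morphisms \cite[Tag~00UE]{St}, we may identify
a Zariski open neighborhood of $y$ with a Zariski open subset $H$ of a
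hypersurface $\{Q(u,t)=0\}\subseteq\R^d\times\R$, where
$Q_t=\partial Q/\partial t$ has no zeros on $H$. We may assume that $y=(0,0)$
and $Q_t(0,0)>0$.

The polynomial $Q$ generates the ideal of $H$ locally at each point of $H$. So
if a polynomial $h$ vanishes on $H$, then $hh'\in(Q)$ for some polynomial $h'$
without zeros on $H$. By (F2), the only equation to be checked for a point of
$H$ modulo an ideal is therefore $Q$.

Choose a small $\theta>0$, and then a small open ball $B\subseteq\R^d$ centered
at $0$, such that:
\begin{itemize}
\item $Q_t>0$ on $B\times(-\theta,\theta)$;
\item $Q(u,-\theta/3)<0<Q(u,\theta/3)$ for all $u\in B$;
\item the zero set $O$ of $Q$ in $B\times(-\theta,\theta)$ is contained in $H$.
\end{itemize}
Let $G$, $n$, $S$, $U$ be given. By Lemma~\ref{lem-ball}, $G$ has a
representative $(\rho,a')$ with $\rho(\R^m)\subseteq B$. Write $S=Z(\sigma)$ for
a polynomial $\sigma$. By (F1), there is a positive polynomial $M$ with
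$M\sigma^2\ge5$ on $\R^m\setminus U$. Put
\[
a=\frac\theta2\cdot\frac{M\sigma^2-1}{M\sigma^2+1},\qquad p=Q(\rho,a).
\]
Then $|a|\le\theta/2$ everywhere, $a=-\theta/2$ on $S$, and $a\ge\theta/3$
outside $U$. This gives (i).

The function $Q_t(\rho,a)$ is positive, hence a unit of $\RC$. Define
\[
b_1=a,\qquad b_{i+1}=b_i-\frac{Q(\rho,b_i)}{Q_t(\rho,a)}.
\]
By Taylor's formula and induction, $b_i-a\in(p)$ and $Q(\rho,b_i)\in(p^i)$. Thus
$(\rho,b_n)$ is a $(p^n)$-point of $H$ with values in $O$.

Finally, write $Q(u,t)-Q(u,t')=(t-t')\,Q_1(u,t,t')$. Then
\[
(b_n-a')\,Q_1(\rho,b_n,a')\in I+(p^n).
\]
On $Z(I)\cap Z(p)$ both $b_n$ and $a'$ take values in $(-\theta,\theta)$, so
$Q_1(\rho,b_n,a')>0$ there by the mean value theorem. By (F2), we get
$b_n-a'\in I+(p^n)$, which proves (ii).
\end{proof}

\section{Separation and lifting}\label{sec-3}

The first two lemmas allow us to treat noncompact sets. The use of nested square
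roots to eliminate inequalities is in the spirit of Motzkin \cite{Mo} and Pecker
\cite{Pe}.

\begin{lemma}\label{lem-sep}
Let $A\subseteq U\subseteq\R^m$ be semialgebraic sets, with $A$ closed and $U$
open. There is an algebraic set $S\subseteq U$ such that every connected subset
of $\R^m\setminus S$ that meets $A$ is contained in $U$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.7.2]{BCR}, $A$ is a finite union of sets of the form
$\{a_1\ge0,\dots,a_r\ge0\}$, where the $a_i$ are polynomials. It suffices to
treat one such set. Since $\min_i a_i<0$ outside $U$, (F1) gives a positive
polynomial $M$ such that the polynomials $y_i(x)=3+M(x)a_i(x)$ satisfy
\[
\min_i y_i\ge3\ \text{on } A,\qquad \min_i y_i\le-3\ \text{on }\R^m\setminus U.
\]
Define a polynomial $P(t,y)=t_0$ on $\R\times\R^r$ by the descending recursion
\[
t_r=t,\qquad t_{j-1}=(1+y_j^2)\,t_j^2-y_j\quad(j=r,\dots,1).
\]
If $|t_{j-1}|<2$, then $t_j^2\le\frac12+2<4$ and $y_j\ge-t_{j-1}>-2$. Hence
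$P(t,y)=0$ implies $|t|<2$ and $\min_j y_j>-2$. Conversely, if all $y_j\ge0$, we
can start from $t_0=0$ and solve for $t_1,\dots,t_r$ by nonnegative square
roots. This gives a continuous function $\tau\colon[0,\infty)^r\to[0,2)$ with
$P(\tau(y),y)=0$.

Let $S$ be the zero set of $\prod_i P(y_i(x)-1,y(x))$. Then $S\subseteq U$.
Consider the continuous function
\[
\varphi(x)=\min_i y_i(x)-1-\tau(|y_1(x)|,\dots,|y_r(x)|).
\]
It is positive on $A$ and negative outside $U$. If $\varphi(x)=0$, then all
$y_i(x)\ge1$, and $y_i(x)-1=\tau(y(x))$ for some $i$. So $x\in S$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem-retr}
Let $X\subseteq\R^m$ be admissible and let $X_0\subseteq X$ be compact. There
exist a compact set $L$ with $X_0\subseteq L\subseteq X$ and a continuous
semialgebraic map $\kappa\colon\R^m\to\R^m$ such that $\kappa|_X$ is a
retraction onto $L$ that is homotopic, as a map into $X$, to the identity.
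Moreover, $L=X$ if $X$ is compact, and $L$ is semialgebraic otherwise.
\end{lemma}

\begin{proof}
If $X$ is compact, take $\kappa$ to be the identity. Otherwise, by Hardt's
theorem \cite[Theorem~9.3.2]{BCR}, the function $|x|$ on $X$ has a semialgebraic
trivialization $\Theta\colon(r_0,\infty)\times T\to X\cap\{|x|>r_0\}$ for some
$r_0$. Take $r>r_0$ large and put $L=X\cap\{|x|\le r\}$. Let $\kappa$ be the
identity on $L$, and let $\kappa(\Theta(t,y))=\Theta(r,y)$ for $t\ge r$. Extend
$\kappa$ to $\R^m$ by \cite[Proposition~2.6.9]{BCR}.
\end{proof}

Next we write the fiberwise join of Milnor and Schwarz \cite{Mi,Sc} in algebraic
terms.

\begin{notation}\label{not-join}
Let $\pi_\nu\colon Y_\nu\to W$, $1\le\nu\le c$, be regular maps of algebraic
sets, and let $K_\nu\subseteq Y_\nu$ be nonempty compact semialgebraic sets.
Their \emph{join} is the compact semialgebraic set $J$ of all tuples
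\[
(w,\ t_1,\ t_1y_1,\ \dots,\ t_c,\ t_cy_c),
\]
where $y_\nu\in K_\nu$, $t_\nu\ge0$, $\sum t_\nu=1$, and
$t_\nu(\pi_\nu(y_\nu)-w)=0$ for all $\nu$. Let $e\colon\hat J\to W$ be the
projection to $w$. The Zariski open sets $J_\nu=\hat J\cap\{t_\nu\ne0\}$ cover
$\hat J$. Division of the entry $t_\nu y_\nu$ by $t_\nu$ defines regular maps
\[
\ell_\nu\colon J_\nu\to Y_\nu\quad\text{with}\quad
\pi_\nu\circ\ell_\nu=e|_{J_\nu}.
\]
Indeed, these assertions hold on $J\cap J_\nu$, which is Zariski dense in
$J_\nu$.
\end{notation}

The proof below is the usual argument for Vietoris-type theorems, cf.\
\cite{Sm}.

\begin{lemma}\label{lem-lift}
Let $J$ be the join of $m+1$ copies of one pair
$(\pi\colon Y\to W,\ K\subseteq Y)$, and let $E=\pi(K)$. Let $L\subseteq\R^m$ be
compact and let $F\colon L\to E$ be continuous. For each $\varepsilon>0$ there
is a continuous map $F'\colon L\to J$ with $|e\circ F'-F|<\varepsilon$.
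\end{lemma}

\begin{proof}
We have $e(J)=E$. Each fiber of $e|_J$ over $E$ is the topological join of $m+1$
nonempty compact polyhedra, so it is $(m-1)$-connected \cite{Mi}. By the
triangulation theorem, the fiber is a deformation retract of arbitrarily small
neighborhoods in $J$. Since $J$ is compact, each of these neighborhoods contains
all nearby fibers.

Define the \emph{size} of a map into $J$ to be the diameter of the image of its
composite with $e$. By compactness of $E$, for each $\eta>0$ there is $\eta'>0$
with the following property: for $1\le d\le m$, every continuous map
$\SB^{d-1}\to J$ of size less than $\eta'$ extends to a map of the $d$-disc of
size less than $\eta$. Choose $0<\eta_0\le\dots\le\eta_m=\varepsilon/2$ such
that $\eta'=3\eta_{d-1}$ works for $\eta=\eta_d$.

Since $E$ is a neighborhood retract, $F$ extends to a compact polyhedron in
$\R^m$ containing $L$. Triangulate this polyhedron so that
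$\diam F(\Delta)<\eta_0$ for each simplex $\Delta$. Lift $F$ at the vertices.
Then extend over the skeleta, so that the extension $F'$ has size less than
$\eta_d$ on each $d$-simplex. We get
$|e\circ F'-F|<\eta_m+\eta_0\le\varepsilon$.
\end{proof}

\section{Piecewise-regular maps into arbitrary varieties}\label{sec-4}

\begin{notation}\label{not-sys}
Fix a continuous semialgebraic map $\kappa\colon\R^m\to\R^m$, a nonempty compact
set $L\subseteq\R^m$, and an integer $k\ge0$. Put $n=k+1$ and
\[
U(z,r)=\{x\in\R^m: |\kappa(x)-z|<r\}.
\]
A \emph{$\delta$-system} is a finite family of pairs $(z_j,S_j)$, where
$z_j\in L$ and $S_j$ is an algebraic set contained in $U_j=U(z_j,2\delta)$.
Indices $i$, $j$ are \emph{adjacent} if $|z_i-z_j|<4\delta$. If they are not
adjacent, then $U_i$ does not meet the closure of $U_j$. The system is
\emph{$N$-colored} if its indices are divided into $N$ classes, possibly empty,
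none of which contains two distinct adjacent indices.

We obtain a \emph{full} $\delta$-system as follows. Let $\{z_j\}$ be a maximal
subset of $L$ with mutual distances at least $\delta$. Let $S_j$ be given by
Lemma~\ref{lem-sep} for the sets $\{|\kappa-z_j|\le\delta\}\subseteq U_j$. Then
\[
\Omega=\bigcup_j U(z_j,\delta)
\]
is an open semialgebraic neighborhood of $\kappa^{-1}(L)$. By comparing volumes
of balls, we see that each index is adjacent to at most $9^m$ indices, itself
included. So a full system can be $9^m$-colored, whatever the value of $\delta$.
\end{notation}

\subsection{Maps on the hypersurfaces}

\begin{proposition}\label{prop-walls}
Let $N\ge0$ be an integer, $E$ a compact semialgebraic set, $F\colon L\to E$ a
continuous map, and $\varepsilon>0$. If $\delta>0$ is sufficiently small, then
for every $N$-colored $\delta$-system there exist
\begin{enumerate}
\item[\rm(i)] functions $p_j\in\RC$, with $p_j<0$ on $S_j$ and $p_j>0$ outside
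$U_j$, and
\item[\rm(ii)] a $\bigcap_j(p_j^n)$-point $G$ of $\hat E$ such that
$|G-F(z_j)|<\varepsilon$ on $Z(p_j)$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $N$, for all triples $(E,F,\varepsilon)$ at once. For
$N=0$ the system is empty and there is nothing to prove. Let $N\ge1$.

By Hironaka's resolution of singularities \cite{Hi} and induction on the
dimension, there is a proper surjective regular map $\pi\colon Y\to\hat E$ with
$Y$ nonsingular. Lemma~\ref{lem-lift}, applied to $K=\pi^{-1}(E)$, gives a join
$J$ and a map $F'\colon L\to J$ with $|e\circ F'-F|<\varepsilon/2$.

Cover $Y$ by open sets $O$ as in Lemma~\ref{lem-wall}, with
$\diam\pi(O)<\varepsilon/2$. The sets $\ell_\nu^{-1}(O)$ form an open cover of
$\hat J$. Choose $\eta>0$ such that every ball in $\hat J$ of radius $2\eta$
with center in $J$ lies in one of them. Let $\delta$ be so small that the
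induction hypothesis applies to $(J,F',\eta)$, and that
\begin{equation}\label{eq-unif}
|F'(z)-F'(z')|<\eta\quad\text{whenever}\quad|z-z'|<4\delta .
\end{equation}

Consider an $N$-colored $\delta$-system. Call the indices of the last color
\emph{new}, and the others \emph{old}. The induction hypothesis gives functions
$p_i$ for the old indices. It also gives a point $G'$ of $\hat J$ modulo
$\bigcap_{i\text{ old}}(p_i^n)$, with $|G'-F'(z_i)|<\eta$ on $Z(p_i)$. For
$x\in Z(p_i)$, the points $e(G'(x))$ and $e(F'(z_i))$ lie in one set $\pi(O)$.
Hence $e(G')$ satisfies the estimate in (ii) for the old indices.

Let $j$ be new, and let $I_j$ be the intersection of the ideals $(p_i^n)$ over
the old indices $i$ adjacent to $j$. An empty intersection is $\RC$. By
\eqref{eq-unif}, we have $|G'-F'(z_j)|<2\eta$ on $Z(I_j)$. So some set
$\ell_\nu^{-1}(O)$ contains both $F'(z_j)$ and $G'(Z(I_j))$. Then $\ell_\nu(G')$
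is an $I_j$-point of $Y$ with values in $O$.

Apply Lemma~\ref{lem-wall} to this point and to $S_j\subseteq U_j$, and compose
the result with $\pi$. We obtain a function $p_j$ satisfying (i), and a
$(p_j^n)$-point $G_j$ of $\hat E$ with values in $\pi(O)$, such that
\begin{equation}\label{eq-cong}
G_j\equiv e(G')\pmod{I_j+(p_j^n)}.
\end{equation}
Since $e(F'(z_j))\in\pi(O)$, we have $|G_j-F(z_j)|<\varepsilon$ on $Z(p_j)$.

It remains to glue the points $G_j$ to $e(G')$, one at a time. When the turn of
$j$ comes, we have an $I$-point that induces $e(G')$. Here $I$ is the
intersection of $I_j$ with certain ideals $(p_i^n)$, where $i$ is not adjacent
to $j$. The product $h$ of these $p_i^n$ has no zeros on $Z(p_j)\subseteq U_j$,
so it is invertible modulo $(p_j^n)$. Since $hI_j\subseteq I\subseteq I_j$, we
get $I+(p_j^n)=I_j+(p_j^n)$. By \eqref{eq-cong}, Lemma~\ref{lem-glue} applies.
After finitely many steps we obtain $G$.
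\end{proof}

\subsection{Extension to the complement}

A variety is \emph{uniformly retract rational} if each of its points has a
Zariski open neighborhood whose identity map factors, by regular maps, through a
Zariski open subset of some $\R^d$. We use two theorems of Banecki.
\begin{enumerate}
\item[(B1)] A nonsingular variety with retract rational irreducible components
is uniformly retract rational \cite[Theorem~1.8]{Ba2}.
\item[(B2)] A uniformly retract rational variety is malleable
\cite[Theorem~2.6, Proposition~2.11]{Ba1}.
\end{enumerate}

\begin{proposition}\label{prop-fill}
In Notation~\ref{not-join}, assume that $Y_1,\dots,Y_c$ are uniformly retract
rational. Let $F\colon L\to J$ be continuous and let $\varepsilon>0$. Then there
exist $p\in\RC$, an open neighborhood $\Omega$ of $\kappa^{-1}(L)$, and a
piecewise $Z(p)$-regular map $g\colon\Omega\to W$ of class $\C^k$ such that
\[
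|g-e\circ F\circ\kappa|<\varepsilon\quad\text{on }\kappa^{-1}(L).
\]
If each $Y_\nu$ is a Euclidean space, then $g$ can be chosen homotopic to a
piecewise $Z(p)$-regular map of class $\C^k$ that is glued from $c$ regular maps
$\R^m\to W$.
\end{proposition}

\begin{proof}
We have $e=\pi_\nu\circ\ell_\nu$ on $J_\nu$. Hence, on a Zariski open
neighborhood of any point of $\hat J$, we can write $e=\beta\circ\alpha$, where
$\alpha$ is a regular map into a Zariski open subset of some $\R^d$, and $\beta$
is a regular map from that subset into $W$. Thus $\hat J$ is covered by open
sets $\alpha^{-1}(B)$, where $B$ is an open ball in the domain of $\beta$ with
$\diam\beta(B)<\varepsilon$. Choose $\eta>0$ such that every ball in $\hat J$ of
radius $2\eta$ with center in $J$ lies in one of these sets.

Take $\delta$ so small that $|F(z)-F(z')|<\eta$ whenever $|z-z'|<4\delta$, and
that Proposition~\ref{prop-walls} applies to $(J,F,\eta)$ with $N=9^m$. Take a
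full $\delta$-system, with the set $\Omega$ of Notation~\ref{not-sys}. We obtain
functions $p_j$ and a $\bigcap_j(p_j^n)$-point $G$ of $\hat J$. Put
$p=\prod_jp_j$, and let $\gamma\colon\R^m\to\R^q$ represent $e(G)$.

For each $j$, let $I_j$ be the intersection of the ideals $(p_i^n)$ over all $i$
adjacent to $j$, including $i=j$. Choose $(\alpha_j,\beta_j,B_j)$ such that
$\alpha_j^{-1}(B_j)$ contains the ball in $\hat J$ of radius $2\eta$ about
$F(z_j)$. Then $\alpha_j(G)$ is an $I_j$-point with values in $B_j$. By
Lemma~\ref{lem-ball}, it has a representative $\rho_j\colon\R^m\to B_j$. The
regular map $g_j=\beta_j\circ\rho_j\colon\R^m\to W$ satisfies
$g_j\equiv\gamma$ modulo $I_j$. If $Z(p_i)$ meets the closure of $U_j$, then $i$
is adjacent to $j$. Since $n=k+1$, it follows that
\begin{equation}\label{eq-jet}
g_j\text{ and }\gamma\text{ have the same $k$-jet at each point of }
Z(p)\cap\overline{U_j}.
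\end{equation}

The set $\Omega\setminus Z(p)$ has finitely many connected components. Let $C$
be one of them, and choose $j=j(C)$ such that $C$ meets $U(z_j,\delta)$. We
claim that $C\subseteq U_j$. The function $p_j$ has constant sign on $C$. If the
sign is negative, the claim holds because $p_j>0$ outside $U_j$. If it is
positive, then $C\cap S_j=\varnothing$, and the claim holds by the choice of
$S_j$.

Define $g=\gamma$ on $\Omega\cap Z(p)$, and $g=g_{j(C)}$ on each component $C$.
By \eqref{eq-jet}, $g=g_{j(C)}$ on the closure of $C$ in $\Omega$. Moreover, the
map equal to $g_{j(C)}-\gamma$ on $C$ and to $0$ on $\Omega\setminus C$ is of
class $\C^k$. The sum of these maps is $g-\gamma$. Thus $g\colon\Omega\to W$ is
of class $\C^k$ and piecewise $Z(p)$-regular.

For each $x\in\Omega$ there is an index $j$ with $x\in U_j$ and $g(x)=g_j(x)$.
If $\kappa(x)\in L$, then $|F(\kappa(x))-F(z_j)|<\eta$. So $g(x)$ and
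$e(F(\kappa(x)))$ both lie in $\beta_j(B_j)$, which proves the estimate.

Now let the $Y_\nu$ be Euclidean spaces. We can then take
$(\alpha_j,\beta_j)=(\ell_{\nu(j)},\pi_{\nu(j)})$ for suitable indices $\nu(j)$.
Let $I^\nu$ be the intersection of the ideals $I_j$ with $\nu(j)=\nu$. Then
$G(Z(I^\nu))\subseteq J_\nu$. Let $\rho^\nu$ be any representative of the
$I^\nu$-point $\ell_\nu(G)$. For $0\le t\le1$, the maps
\[
g_{j,t}=\pi_{\nu(j)}\circ\bigl((1-t)\rho_j+t\rho^{\nu(j)}\bigr)
\]
are congruent to $\gamma$ modulo $I_j$, so they satisfy \eqref{eq-jet}. Using
them in place of the $g_j$, we obtain a homotopy of piecewise $Z(p)$-regular
maps of class $\C^k$. It starts at $g$ and ends at a map glued from the $c$ maps
$\pi_\nu\circ\rho^\nu$.
\end{proof}

\subsection{Reduction to two strata}

\begin{lemma}\label{lem-image}
Let $U\subseteq\R^m$ be an open semialgebraic neighborhood of $L$, and let
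$h\colon U\to W$ be a piecewise-regular map into any real algebraic variety.
Then $h(L)\subseteq\pi(K)$ for some uniformly retract rational variety $Y$,
regular map $\pi\colon Y\to W$, and compact semialgebraic set $K\subseteq Y$.
\end{lemma}

\begin{proof}
Take a stratification of $\R^m$ for $h$, and let $S$ be its Zariski open dense
stratum. The set $U\cap S$ has finitely many connected components $C$. They are
open, and their closures cover $U$. Each $h|_C$ extends to a regular map on a
Zariski open subset of $\R^m$. Hence the Zariski closure
$\Gamma_C\subseteq\R^m\times W$ of the graph of $h|_C$ is a rational variety,
nonsingular along this graph.

Let $Y_C\to\Gamma_C$ be a resolution of singularities. It is proper, so its
image contains the graph of $h$ over $U\cap\overline C$. By (B1), the disjoint
union $Y$ of the $Y_C$ is uniformly retract rational. Choose a compact
semialgebraic set $L'$ with $L\subseteq L'\subseteq U$. Let $K\subseteq Y$ be
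the inverse image of the graph of $h|_{L'}$, and let $\pi$ be the projection to
$W$. Then $K$ is compact and semialgebraic, and $\pi(K)=h(L')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-A}]
Condition (a) is a special case of (b). Assume (a). Let $f\colon X\to W$ be
continuous, and let $X_0\subseteq X$ be a nonempty compact set. Take $L$ and
$\kappa$ from Lemma~\ref{lem-retr}, so that $X\subseteq\kappa^{-1}(L)$.

Since $W$ is a neighborhood retract in $\R^q$, the map $f|_L$ extends to a
compact polyhedral neighborhood of $L$ in $\R^m$. Approximate the extension by a
piecewise-regular map $h$, and apply Lemma~\ref{lem-image} on the interior of
this neighborhood. Lemma~\ref{lem-lift} then gives a map $F\colon L\to J$ with
$e\circ F$ close to $f|_L$, where $J$ is a join to which
Proposition~\ref{prop-fill} applies.

We obtain $p$ and $g$ such that $g|_X$ is of class $\C^k$, piecewise
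$(V\cap Z(p))$-regular, and uniformly as close as we wish to
$f\circ\kappa|_X$. The latter map equals $f$ on $X_0$, is homotopic to $f$, and
has compact image. Hence $g|_X$ approximates $f$ on $X_0$, and it is homotopic
to $f$ once the approximation is close enough.
\end{proof}

\begin{remark}
The proof also gives a statement with no hypothesis on $W$. Every
piecewise-regular map from an open semialgebraic subset of $\R^m$ into $W$ can
be approximated, on each compact subset, by maps of class $\C^k$ that are
piecewise $Z$-regular for suitable sets $Z$.
\end{remark}

\section{Piecewise-regular maps into malleable varieties}\label{sec-5}

Let $W$ be malleable, with dominating spray $s\colon W\times\R^d\to W$. Define
regular maps $s^r\colon W\times\R^{dr}\to W$ by $s^1=s$ and
\[
s^r(w,v_1,\dots,v_r)=s(s^{r-1}(w,v_1,\dots,v_{r-1}),v_r).
\]
Since $W$ has a tubular neighborhood, every $\C^l$ map $X\to W$ has a $\C^l$
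extension with values in $W$. We fix such extensions and denote them by the same
letters. The next lemma and its corollary are Gromov's spray argument, used in
the real setting in \cite{BoK}.

\begin{lemma}\label{lem-spray}
Let $f,g\colon X\to W$ be homotopic maps of class $\C^l$, and let
$X_0\subseteq X$ be compact. Then, on some neighborhood of $X_0$ in $\R^m$, we
have $f=s^r(g,v)$ for some $r$ and some $\C^l$ map $v$ into $\R^{dr}$.
\end{lemma}

\begin{proof}
Restrict the map $(w,v)\mapsto(w,s(w,v))$ to the subbundle of $W\times\R^d$
orthogonal to the kernels of the derivatives of the maps $s(w,\cdot)$ at $0$.
The restriction is a diffeomorphism from a neighborhood of the zero section onto
an open neighborhood $T$ of the diagonal of $W\times W$. So there is a
$\C^\infty$ map $\xi\colon T\to\R^d$ with $s(w,\xi(w,w'))=w'$.

The homotopy gives continuous maps $g=h_0,h_1,\dots,h_r=f$ on $X_0$ with
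$(h_{i-1},h_i)(X_0)\subseteq T$. After a small perturbation,
$h_1,\dots,h_{r-1}$ are $\C^\infty$ maps into $W$ defined near $X_0$. Put
$v_i=\xi(h_{i-1},h_i)$ and $v=(v_1,\dots,v_r)$.
\end{proof}

\begin{corollary}\label{cor-spray}
Let $l\le k$. If a $\C^l$ map $f\colon X\to W$ is homotopic to a piecewise
$Z$-regular map $g$ of class $\C^k$, then $f$ can be $\C^l$ approximated by
piecewise $Z$-regular maps of class $\C^k$ homotopic to $f$. If $g$ is glued
from $c$ regular maps, the approximating maps can be chosen with this property
too.
\end{corollary}

\begin{proof}
Given $X_0$, take $v$ from Lemma~\ref{lem-spray}. Approximate it on $X_0$,
together with its derivatives of order at most $l$, by a polynomial map $P$. The
map $s^r(g,P)$ is defined on all of $X$ and is homotopic to $g$ through the maps
$s^r(g,tP)$. Since $s^r$ is regular, it inherits the stated properties of $g$.
\end{proof}

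\begin{proof}[Proof of Theorem~\ref{th-C}]
Put $c=\cat(f)$, and take $L$ and $\kappa$ from Lemma~\ref{lem-retr}. Choose a
continuous partition of unity $t_1,\dots,t_c$ on $L$ such that, on the support
$L_\nu$ of $t_\nu$, the map $f$ is homotopic to a constant $w_\nu$. Apply
Lemma~\ref{lem-spray}, with $l=0$, on $L_\nu$. We get $f=\pi_\nu\circ v_\nu$ on
$L_\nu$, where
\[
\pi_\nu=s^{r_\nu}(w_\nu,\cdot)\colon\R^{dr_\nu}\to W
\]
and $v_\nu$ is continuous. Let $K_\nu$ be a closed ball containing
$v_\nu(L_\nu)$, and let $J$ be the join of the pairs $(\pi_\nu,K_\nu)$.
Extending $t_\nu v_\nu$ by zero, we get a continuous map
\[
F=(f,\ t_1,\ t_1v_1,\ \dots,\ t_c,\ t_cv_c)\colon L\to J
\quad\text{with}\quad e\circ F=f|_L.
\]
Apply Proposition~\ref{prop-fill} with $\varepsilon$ small, and put
$Z=V\cap Z(p)$. Then $f\circ\kappa|_X$, and hence $f$, is homotopic to a
piecewise $Z$-regular map of class $\C^k$ glued from $c$ regular maps.
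Corollary~\ref{cor-spray} gives the first assertion.

Now let $V=\R^m$. Suppose that $g$ is homotopic to $f$ and glued from regular
maps $g_1,\dots,g_{c'}\colon\R^m\to W$. The $g_\nu$ are null homotopic. Using a
tubular neighborhood of $W$, we see that $g$ is homotopic to $g_\nu$ on an open
neighborhood of $\{g=g_\nu\}$ in $X$. These neighborhoods cover $X$, so
$c'\ge\cat(f)$.
\end{proof}

\section{Piecewise-regular maps into retract rational varieties}\label{sec-6}

We use the following special case of a theorem of Bilski and Kucharz
\cite[Theorem~1.4]{BK2}.
\begin{enumerate}
\item[(BK)] Let $K$ be a finite simplicial complex in a Euclidean space, and let
$W$ be uniformly retract rational. Then every continuous map $|K|\to W$ can be
approximated by maps that are regular on each simplex of $K$.
\end{enumerate}

\begin{lemma}\label{lem-simplex}
Let $K$ be a complex consisting of faces of the standard simplex
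$\{x_i\ge0,\ \sum x_i=1\}\subseteq\R^r$. If a function $\varphi\colon|K|\to\R$
is regular on each simplex of $K$, then it is regular.
\end{lemma}

\begin{proof}
For any subcomplex $K'$, the Zariski closure of $|K'|$ meets $|K|$ only in
$|K'|$. So regular functions on $|K'|$ extend to regular functions on $|K|$, by
\cite[Lemma~3.4]{K}.

We argue by induction on the number of simplices. Let $\Delta$ be a maximal
simplex and put $K'=K\setminus\{\Delta\}$. Subtracting a regular function, we
may assume that $\varphi=0$ on $|K'|$. Let $x_\Delta$ be the product of the
coordinates that correspond to the vertices of $\Delta$. The numerator of
$\varphi|_\Delta$ vanishes on the facets of $\Delta$, so on the affine span of
$\Delta$ it is divisible by $x_\Delta$. Thus $\varphi=x_\Delta\psi$ on $\Delta$,
where $\psi$ is regular. Extend $\psi$ to a regular function on $|K|$. Since
$x_\Delta$ vanishes on $|K'|$, we have $\varphi=x_\Delta\psi$ on all of $|K|$.
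\end{proof}

Piecewise-regular cutoff functions were used in \cite{BK1}. The point of the
next proof is to construct a partition of unity whose members are all regular on
the whole of one fixed set $Z$.

\begin{proof}[Proof of Theorem~\ref{th-B}]
Take $L$ and $\kappa$ from Lemma~\ref{lem-retr}. The set $L$ is compact and
locally contractible. By Borsuk's theorem \cite[p.~537]{Br}, for some $\delta>0$
there is a retraction $\varrho$ of the open $9\delta$-neighborhood of $L$ onto
$L$. Take a full $\delta$-system $(z_j,S_j)_{1\le j\le r}$, with the set
$\Omega\supseteq X$ of Notation~\ref{not-sys}. Write $S_j=Z(p_j)$ for
polynomials $p_j$, and put
\[
p=p_1\cdots p_r,\qquad Z=V\cap Z(p).
\]
The set $Z$ does not depend on $W$, $f$, $k$ or $l$. By the choice of the $S_j$,
each connected component of $\Omega\setminus Z(p)$ lies in some $U_j$.

Given $k$, let $\Lambda_j$ be the product of the polynomials $p_i^{2k+2}$ over
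all $i$ with $|z_i-z_j|\ge3\delta$. Define
$\lambda_j\colon\Omega\to[0,\infty)$ to be $0$ on those components of
$\Omega\setminus Z(p)$ that do not meet $U(z_j,5\delta)$, and to be $\Lambda_j$
everywhere else. These functions have three properties.

First, $\lambda_j$ is of class $\C^k$ and piecewise $Z(p)$-regular. Indeed,
suppose that $x\in S_i$ lies in the closure of a component that does not meet
$U(z_j,5\delta)$. Then $|\kappa(x)-z_j|\ge5\delta$ and
$|\kappa(x)-z_i|<2\delta$. So $p_i^{2k+2}$ divides $\Lambda_j$, and the $k$-jet
of $\Lambda_j$ at $x$ is zero.

Second, $\lambda_j>0$ on $U(z_j,\delta)$, because this set does not meet $S_i$
when $|z_i-z_j|\ge3\delta$.

Third, $\lambda_j(x)\neq0$ implies $|\kappa(x)-z_j|<9\delta$. If $x\in S_i$,
this holds because then $|z_i-z_j|<3\delta$. If $x\notin Z(p)$, then the
component of $x$ meets $U(z_j,5\delta)$, and its image under $\kappa$ has
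diameter at most $4\delta$.

Let $K$ consist of those faces of the standard simplex in $\R^r$ for which the
corresponding points $z_j$ lie in one open ball of radius $9\delta$ centered in
$L$. By the three properties,
\[
\mu=\frac{(\lambda_1,\dots,\lambda_r)}{\lambda_1+\dots+\lambda_r}
\colon X\to|K|
\]
is a well-defined piecewise $Z$-regular map of class $\C^k$. Put
$\theta(t)=\sum t_jz_j$ for $t\in|K|$. Since balls are convex, the domain of
$\varrho$ contains $\theta(|K|)$. For each $x\in X$, it also contains the
segment from $\kappa(x)$ to $\theta(\mu(x))$. Hence
$\varrho\circ\theta\circ\mu\colon X\to X$ is homotopic to $\kappa|_X$, and
therefore to the identity.

Now let $f\colon X\to W$ be as in the theorem. By (B1) and (BK), the map
$f\circ\varrho\circ\theta\colon|K|\to W$ is homotopic to a map $\Phi$ that is
regular on each simplex. By Lemma~\ref{lem-simplex}, $\Phi$ is regular. Thus
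$\Phi\circ\mu$ is a piecewise $Z$-regular map of class $\C^k$ homotopic to $f$.
We conclude by (B2) and Corollary~\ref{cor-spray}.
\end{proof}

As a consequence, the existence part of \cite[Theorem~5.11]{K} holds with two
strata, and on noncompact varieties as well. Let $\F$ be $\R$, $\mathbb C$ or
$\mathbb H$.

\begin{corollary}
With $X$ and $Z$ as in Theorem~\ref{th-B}, every topological $\F$-vector bundle
on $X$ is isomorphic to a piecewise $\{Z,V\setminus Z\}$-algebraic one, in the
sense of \cite[Definition~5.5]{K}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-retr}, $X$ is homotopy equivalent to a compact space. So the
bundle is induced by a continuous map into a finite disjoint union of
Grassmannians. By Theorem~\ref{th-B}, this map is homotopic to a piecewise
$Z$-regular map. The bundle induced by the latter is piecewise
$\{Z,V\setminus Z\}$-algebraic by \cite[Proposition~5.6]{K}.
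\end{proof}

\end{document}
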